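\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\canarrow}{\Longrightarrow}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Simplices are canonically Ramsey in nearly linear dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ge, Shu, Xu and Yu proved that every nondegenerate simplex is canonically Ramsey and asked for quantitative bounds. We show that dimension \(O(k\log k)\) suffices for a simplex with \(k\) vertices, with an implied constant polynomial in one shape parameter. For the regular simplex we show that the least dimension is \((1+o(1))k\).
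\end{abstract}

\section{Introduction}
A finite subset of a Euclidean space is \emph{Ramsey} if, for every \(r\), each \(r\)-coloring of a space \(\E^n\) of sufficiently large dimension contains a monochromatic copy of it. Copies are always congruent copies. The notion is due to Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus~\cite{EGMRSS}. Frankl and R\"odl~\cite{FR} proved that every \emph{nondegenerate simplex}, that is, every finite affinely independent set, is Ramsey.

The canonical version of the problem, which goes back to Mao, Ozeki and Wang~\cite{MOW}, puts no restriction on the number of colors. A copy is \emph{rainbow} if no two of its points share a color. We write \(W\canarrow(S;T)\) if every coloring of \(W\), with any set of colors, contains a monochromatic copy of \(S\) or a rainbow copy of \(T\). Let \(n_0(T)\) be the least \(n\) for which some finite \(W\subseteq\E^n\) satisfies \(W\canarrow(T;T)\). If it exists, then \(T\) is \emph{canonically Ramsey} in the sense of Geh\'er, Sagdeev and T\'oth~\cite{GST}.

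The first examples include squares and certain families of simplices~\cite{CX}, hypercubes~\cite{GST}, all triangles and rectangles~\cite{Fang}, and cuboids~\cite{ShawC}. Ge, Shu, Xu and Yu~\cite{GSXY} proved that \(n_0(T)\) exists for every nondegenerate simplex. Shaw~\cite{ShawP} extended this to products of simplices, and Sagdeev~\cite{Sagdeev} to all Ramsey sets. These three proofs iterate product constructions and give no useful control of the dimension. Ge, Shu, Xu and Yu asked for a bound in terms of the number of vertices and the geometry of the simplex. To our knowledge, such bounds were available only for special families, for instance triangles.

We give a bound for all simplices. For a nondegenerate simplex \(T=\{t_1,\dots,t_k\}\) with \(k\ge2\), put
\[
\lambda(T)=\sqrt2\,\min\Bigl\{\Bigl\|\sum_i a_it_i\Bigr\|:\sum_i a_i=0,\ \sum_i a_i^2=1\Bigr\},
\qquad \kappa(T)=\frac{\diam(T)}{\lambda(T)}.
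\]
By Schoenberg's criterion, \(\lambda(T)\) is the largest \(\lambda\) for which the numbers \(\|t_i-t_j\|^2-\lambda^2\), \(i\neq j\), are the squared distances of \(k\) not necessarily distinct points of a Euclidean space. It therefore measures the contraction used in~\cite{FR,GSXY}. Every edge has length at least \(\lambda(T)\), and \(\kappa(T)=1\) exactly when \(T\) is regular. The image of a regular simplex under a linear map of condition number \(K\) has \(\kappa\le K\).

\begin{theorem}\label{thm:main}
There is an absolute constant \(C\) such that every nondegenerate simplex \(T\) with \(k\ge2\) vertices and \(\kappa=\kappa(T)\) satisfies
\[
n_0(T)\le C\kappa^4\,(k+\kappa^4\log k)\log k .
\]
\end{theorem}

Since \(n_0(T)\ge k-1\), this is optimal up to a factor \(O(\log k)\) when \(\kappa\) is bounded. If all heights of \(T\) are at least \(h\), then \(\|\sum_i a_it_i\|\ge h\max_i|a_i|\) whenever \(\sum_i a_i=0\), so \(\lambda(T)\ge h\sqrt{2/k}\). Hence \(n_0(T)\) is always bounded by a fixed polynomial in \(k\) and \(\diam(T)/h\). For the regular simplex we obtain the exact asymptotics.

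\begin{theorem}\label{thm:regular}
There are absolute constants \(c,C>0\) such that the regular simplex \(\Delta_k\) with \(k\ge2\) vertices satisfies
\[
k-1\le n_0(\Delta_k)\le k+Ck^{1-c}.
\]
\end{theorem}

Both proofs first turn a coloring without monochromatic or rainbow copies into a Borel set that avoids \(T\) and contains many pairs at one distance. The strategy of averaging over an amenable group and isolating the continuous spectrum comes from OpenAI's work on the chromatic number of the plane~\cite{OpenAI}. For higher dimensions see Davies~\cite{Davies} and Hoff, Hu and Liu~\cite{HHL}; we average over the same kind of group as~\cite{HHL}. We need \(k\)-point correlations, arbitrary real edge lengths and infinitely many colors, and we prove the required statement directly. We then find \(T\) in the Borel set by harmonic analysis on spheres, building on Klartag and Regev~\cite{KR}. The closest density theorems are those of Zakharov~\cite{Zakharov} and of Guruswami and Li~\cite{GL}.

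\section{Proofs of the main results}

The letters \(c,C\) denote positive absolute constants that may change from line to line. We write \(|A|\) for Lebesgue measure, \(\Ex\) for expectation, and \(\sigma_r\) for the uniform probability measure on the sphere of radius \(r\) about the origin of \(\E^n\). Every sphere carries its uniform probability measure.

\subsection{Some useful tools}

For background on spherical harmonics see~\cite{DX}. For \(f\in L^2(S^{m-1})\), let \(f_j\) be its component of degree \(j\), so that \(f_0\) is its mean. Let \(R_\tau f(v)\) be the mean of \(f\) on the section \(\{x:\ip{x}{v}=\tau\}\). Then \(R_\tau f_j=P^m_j(\tau)f_j\), where
\[
P_j^m(\tau)=\Ex Z^j,\qquad Z=\tau+i\sqrt{1-\tau^2}\,\omega,
\]
and \(\omega\) is one coordinate of a uniform point of \(S^{m-2}\). In particular, \(P^m_j(0)=0\) for odd \(j\), and \(P_2^m(0)=-1/(m-1)\). Since \(|Z|\le1\),
\begin{equation}\label{eq:eigen}
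|P_j^m(\tau)|\le\Ex|Z|^p\le\bigl(|\tau|+C\sqrt{p/m}\bigr)^p\qquad(1\le p\le j).
\end{equation}
The hypercontractive inequality~\cite{Beckner} and its dual state that, for \(p\ge2\),
\begin{equation}\label{eq:hyper}
\|f_j\|_p\le(p-1)^{j/2}\|f_j\|_2,\qquad \|f_j\|_2\le(p-1)^{j/2}\|f\|_{p/(p-1)}.
\end{equation}
These estimates yield the sampling theorem of Klartag and Regev. We recall its proof in the form that we use.

\begin{lemma}[\cite{KR}]\label{lem:KR}
Let \(L\ge2\), and let \(m/L^2\) exceed a sufficiently large absolute constant. If Borel sets \(X,Y\subseteq S^{m-1}\) have measures \(\alpha,\beta\ge e^{-L}\), then \(\ip{\one_Y}{R_0\one_X}\ge e^{-CL^2/m}\alpha\beta\). Consequently, \(R_0\one_X(v)\ge e^{-CL^2/m}\alpha\) for all \(v\) outside a set of measure less than \(e^{-L}\).
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:KR}]
Expand the inner product by degrees. Degree \(0\) gives \(\alpha\beta\), and degree \(1\) gives zero. For \(2\le j\le L\), taking \(p=2L/j\) in~\eqref{eq:hyper} gives \(\|(\one_X)_j\|_2\le\alpha(2eL/j)^{j/2}\), and similarly for \(Y\). By~\eqref{eq:eigen}, degree \(j\) contributes at most \(\alpha\beta(CL/\sqrt m)^j\) in absolute value. The degrees above \(L\) together contribute at most \((C\sqrt{L/m})^L\sqrt{\alpha\beta}\le\alpha\beta(Ce\sqrt{L/m})^L\). The total error is thus \(O(\alpha\beta L^2/m)\). For the last assertion, take \(Y\) to be the exceptional set.
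\end{proof}

Our second tool is a routine application of the circle method, in the spirit of Magyar~\cite{Magyar}. Put \(\Sigma_N=\{x\in N^{-1}\Z^8:\|x\|=1\}\).

\begin{lemma}\label{lem:lattice}
Let \(\xi\) be a character of the discrete group \(\Q^8\) whose restriction to the first coordinate axis is discontinuous in the usual topology. Then the mean of \(\xi\) on \(\Sigma_N\) tends to zero as \(N\to\infty\) through the factorials.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:lattice}]
Write \(\mathrm e(t)=e^{2\pi it}\) and \(\xi(x/N)=\mathrm e(\sum_j\beta_jx_j)\) for \(x\in\Z^8\). Put \(S_j(\alpha)=\sum_{|x|\le N}\mathrm e(\alpha x^2+\beta_jx)\). We use two classical counts: \(\Sigma_N\) has at least \(N^6\) points, by Jacobi's formula, and \(x_1^2+x_2^2+x_3^2=x_4^2+x_5^2+x_6^2\) has \(O(N^4)\) integer solutions in \([-N,N]^6\). The second gives \(\int_0^1|S_j|^6=O(N^4)\). By H\"older's inequality,
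\[
\Bigl|\sum_{x\in\Sigma_N}\xi(x)\Bigr|\le\int_0^1\prod_{j=1}^8|S_j(\alpha)|\,d\alpha\le CN^5\sup_\alpha|S_1(\alpha)|.
\]
If the conclusion fails, then \(\sup|S_1|\ge\eta N\) for some \(\eta>0\) and infinitely many factorials \(N\). For such \(N\), Weyl's inverse theorem~\cite[Proposition~4.3]{GT} gives a positive integer \(q\le C_\eta\) with \(q\beta_1\) within \(C_\eta/N\) of an integer. Fix \(t\in\Q\) and take \(N\) so large that \(tN/q\in\Z\). Then
\[
|\xi(t,0,\dots,0)-1|=\bigl|\mathrm e\bigl((tN/q)\,q\beta_1\bigr)-1\bigr|\le2\pi C_\eta|t|,
\]
which contradicts the discontinuity.
\end{proof}

\subsection{From colorings to Borel sets}

\begin{lemma}\label{lem:transfer}
Let \(T\) be a nondegenerate simplex with \(k\ge2\) vertices, and let \(n\ge k+7\) be even. Suppose that no finite \(W\subseteq\E^n\) satisfies \(W\canarrow(T;T)\). Then there are an edge length \(d\) of \(T\) and a bounded Borel set \(A\subseteq\E^n\), containing no copy of \(T\), such that
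\begin{equation}\label{eq:pairs}
\ip{\one_A}{\sigma_d*\one_A}>k^{-2}|A|.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Place \(T\) in \(\E^n\). Let \(\F\subset\R\) be a countable field that contains its coordinates and is closed under square roots of positive elements. Regard \(\Gamma=\F^n\) as the sum of \(n/2\) \emph{coordinate planes} \(\F(i)\), and put \(K=\{u\in\F(i):|u|=1\}\). The group \(\Gamma\rtimes K^{n/2}\) acts isometrically on \(\Gamma\). It is solvable, and hence amenable.

The partitions of \(\Gamma\) with no monochromatic or rainbow copy of \(T\) form a compact invariant subset of \(\{0,1\}^{\Gamma\times\Gamma}\), which is nonempty by hypothesis and compactness. So there is a random such partition with an invariant law. For a Borel family \(\mathcal B\) of nonempty subsets of \(\Gamma\), let \(\mu(\mathcal B)\) be the expected number of classes that belong to \(\mathcal B\). This is an invariant \(\sigma\)-finite measure. For \(x\in\Gamma\), let \(f_x\) be the indicator of the family of sets containing \(x\). Then \(\int\prod_{x\in X}f_x\,d\mu\) is the probability that the nonempty finite set \(X\) is monochromatic. Thus \(\int f_x\,d\mu=1\), and every copy \((y_1,\dots,y_k)\) of \(T\) in \(\Gamma\) satisfies
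\begin{equation}\label{eq:relations}
\int\prod_{i}f_{y_i}\,d\mu=0,\qquad\sum_{i<j}\ip{f_{y_i}}{f_{y_j}}\ge1.
\end{equation}
By the spectral theorem, there is a probability measure \(\nu\) on the character group of the discrete group \(\Gamma\) such that the closed span of the \(f_x\) is isometric to \(L^2(\nu)\), with \(f_x\) corresponding to \(\xi\mapsto\xi(x)\). The measure \(\nu\) is \(K^{n/2}\)-invariant.

\step{Step 1: directions of continuity.}
For a character \(\xi\), let \(V=V_\xi\) be the \(\Q\)-vector space of all \(v\in\Gamma\) for which \(t\mapsto\xi(tv)\) is continuous on \(\Q\). We claim that \(V\) is \(\nu\)-almost surely a sum of coordinate planes.

By Poincar\'e recurrence, almost surely the following holds: for all \(v\in V\) and \(\zeta\in K^{n/2}\), there is \(N\ge1\) with \(\zeta^Nv\in V\). Let \(\zeta\) multiply one plane by \(u_0=(3+4i)/5\) and fix the others. No positive power of \(u_0\) is real. If \(v\in V\) has component \(v'\) in that plane, then \(V\) contains some \(w=(u_0^N-1)v'\) and some \(u_0^{N'}w\). These two vectors span \(\Q(i)v'\) over \(\Q\). Hence \(V\) is almost surely a sum of \(\Q(i)\)-subspaces of the planes.

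Now fix \(v\) in one plane, \(u\in K\) and \(N\ge1\). For \(a\in\Z[i]\), the vectors
\[
(1-\bar a^Nu^N)v\qquad\text{and}\qquad(a-u)\sum_{j=0}^{N-1}\bar a^ju^jv
\]
have the same length, because \(|1-\bar au|=|a-u|\). They lie in one \(K\)-orbit, and so belong to \(V\) with the same probability. Average this identity over \(a\) in a growing square. If a polynomial in \(a,\bar a\) has a coefficient outside a given \(\Q(i)\)-subspace, then its value lies in that subspace for a vanishing proportion of \(a\); to see this, apply a linear functional that annihilates the subspace but not that coefficient. Dominated convergence therefore gives
\[
\nu(v,u^Nv\in V)=\nu(v,uv,\dots,u^Nv\in V).
\]
The second event is contained in the first, so they agree almost surely. Together with recurrence, this shows that almost surely \(v\in V\) implies \(uv\in V\). Every element of \(\F(i)\) of modulus at most \(2\) is a sum of two elements of \(K\). Thus \(K\) spans \(\F(i)\) over \(\Q\), and the claim follows.

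\step{Step 2: the continuous part.}
Let \(\mathcal C=\{\xi:V_\xi=\Gamma\}\), and let \(g_x\in L^2(\mu)\) correspond to \(\xi(x)\one_{\mathcal C}(\xi)\). The quantity
\[
\|g_{x+v}-g_x\|_2=\Bigl(\int_{\mathcal C}|\xi(v)-1|^2\,d\nu\Bigr)^{1/2}
\]
is subadditive and \(K^{n/2}\)-invariant in \(v\), and tends to zero as \(v\to0\) along a rational coordinate axis. For rational \(t>0\), a vector of length at most \(2t\) in a plane is a sum of two vectors of length \(t\). So \(x\mapsto g_x\) is uniformly continuous on \(\Gamma\), and extends continuously to \(\E^n\).

Let \(e_1,\dots,e_8\in\Gamma\), where \(e_1\) has a nonzero component in every plane. By Step~1, almost every \(\xi\notin\mathcal C\) has \(e_1\notin V_\xi\). Lemma~\ref{lem:lattice} and dominated convergence show that, for each \(o\in\Gamma\),
\begin{equation}\label{eq:average}
\bigl\|\Ex(f_y-g_y)\bigr\|_2\longrightarrow0,\qquad y=o+\sum_{j=1}^8x_je_j,\quad x\text{ uniform in }\Sigma_N,
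\end{equation}
as \(N\) runs through the factorials. Taking the \(e_j\) short, we see that \(g_o\) lies in the closed convex hull of the \(f_y\). Hence all \(f_x\) and \(g_x\) belong to the closed convex set \(\mathcal F=\{\varphi:0\le\varphi\le1,\ \int\varphi\,d\mu\le1\}\).

\step{Step 3: replacing one vertex at a time.}
We show that~\eqref{eq:relations} holds with \(g\) in place of \(f\) for every copy of \(T\) in \(\E^n\). Let \(\Phi(\varphi_1,\dots,\varphi_k)\) be either \(\int\prod_i\varphi_i\,d\mu\) or \(-\sum_{i<j}\ip{\varphi_i}{\varphi_j}\). On \(\mathcal F^k\), it is affine and \(L^2\)-Lipschitz in each variable. Call a copy \emph{generic} if the direction space of its affine hull contains no coordinate plane. This is an open condition, and by Gram--Schmidt the generic copies in \(\Gamma\) are dense among all copies. Put
\[
\Phi_j=\sup\Phi(f_{y_1},\dots,f_{y_j},g_{y_{j+1}},\dots,g_{y_k}),
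\]
where the supremum is over generic copies in \(\Gamma\). By continuity of \(g\), it suffices to prove \(\Phi_{j-1}\le\Phi_j\) for \(1\le j\le k\).

Fix a generic copy in \(\Gamma\). Write \(y_j=p+h\), where \(p\) is the projection of \(y_j\) onto the affine hull of the other vertices. Let \(\eta>0\) be a small rational. Since \(n-k+1\ge8\), we can choose pairwise orthogonal \(e_1,\dots,e_8\in\Gamma\) of length \(\eta\|h\|\), all orthogonal to the affine hull of the copy. By genericity, we can arrange that \(e_1\) has a nonzero component in every plane. Put \(o=p+\sqrt{1-\eta^2}\,h\). Replacing \(y_j\) by any point \(y\) in~\eqref{eq:average} gives another generic copy. Moreover, \(\Ex f_y\) is arbitrarily close to \(g_{y_j}\) if \(\eta\) is small and \(N\) is large. As \(\Phi\) is affine in its \(j\)-th variable, \(\Phi_{j-1}\le\Phi_j\).

\step{Step 4: extracting the set.}
Average the second relation for \(g\) over \(O(n)\). Some edge length \(d\) then satisfies \(\int\ip{g_x}{g_{x+v}}\,d\sigma_d(v)>2k^{-2}\) for every \(x\). Choose a jointly measurable version \(g_x(\omega)\in[0,1]\). For a sufficiently large ball \(B\), the functions \(G_\omega(x)=g_x(\omega)\one_B(x)\) satisfy
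\[
\int\ip{G_\omega}{\sigma_d*G_\omega}\,d\mu(\omega)>k^{-2}|B|\ge k^{-2}\int\|G_\omega\|_1\,d\mu(\omega).
\]
By the first relation and Fubini's theorem, we can fix \(G=G_\omega\) such that \(\ip{G}{\sigma_d*G}>k^{-2}\|G\|_1\) and \(\prod_iG(z+Ut_i)=0\) for almost all \((z,U)\in\E^n\times O(n)\). Since \(G(x)G(y)\le\int_0^1\one_{G(x)>s}\one_{G(y)>s}\,ds\), some level set \(\{G>s\}\) satisfies~\eqref{eq:pairs}. Let \(A\) be the set of its Lebesgue density points, which differs from it by a null set. If \(A\) contained a copy of \(T\), then the continuous function \(U\mapsto|\bigcap_i(A-Ut_i)|\) would be positive somewhere. But it vanishes almost everywhere.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:transfer}, the theorem is a consequence of the following density statement.

\begin{lemma}\label{lem:density}
Let \(T\) be as in Theorem~\ref{thm:main}, and let \(n\ge C\kappa^4(k+\kappa^4\log k)\log k\) with \(C\) sufficiently large. If a bounded Borel set \(A\subseteq\E^n\) satisfies~\eqref{eq:pairs} for some \(d\ge\lambda(T)\), then \(A\) contains a copy of \(T\).
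\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:density}]
Rescale so that \(\lambda(T)=\sqrt2\). Choose \(s_1=0,s_2,\dots,s_k\in\R^k\subseteq\E^n\) with \(\|s_i-s_j\|^2=\|t_i-t_j\|^2-2\) for \(i\ne j\). Then \(\|s_i\|\le\sqrt2\kappa\). We shall place this contracted configuration at random, and then add an orthonormal system orthogonal to it. Put
\[
\ell=\log(8k^2),\qquad L=\lceil C_0\kappa^4\ell\rceil,
\]
where \(C_0\) is a large absolute constant. We may assume that \(n/(kL+L^2)\) is larger than any absolute constant required below.

\step{Step 1: Gaussian smoothing.}
Let \(\gamma\) be the centered Gaussian measure with covariance \(I/n\), and let \(u=\gamma*\one_A\). We use standard facts about Bessel functions~\cite{Watson}. With \(b=n/2-1\) and \(r=d\|\xi\|\),
\[
\widehat{\sigma_d}(\xi)=\Gamma(b+1)(2/r)^bJ_b(r)=\prod_{s\ge1}(1-r^2/j_s^2),
\]
where \(|J_b|\le1\) and the positive zeros \(j_s\) of \(J_b\) satisfy \(j_s>b\) and \(\sum_sj_s^{-2}=1/(2n)\). Use the product for \(r\le b\) and Stirling's formula for \(r>b\). As \(d^2\ge2\), this gives \(\widehat{\sigma_d}\le\widehat\gamma^{\,2}+Ce^{-cn}\). By Plancherel's theorem and~\eqref{eq:pairs},
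\begin{equation}\label{eq:energy}
\|u\|_2^2\ge\tfrac12k^{-2}|A|=4e^{-\ell}|A|.
\end{equation}
For \(x\sim\gamma\), we have \(\nabla\log u(z)=n\,\Ex[x\mid z+x\in A]\). Jensen's inequality gives \(\Ex[\ip{v}{x}\mid z+x\in A]\le\|v\|^2/(2n)+\log(1/u(z))\) for every \(v\). Optimizing in \(v\), we obtain
\begin{equation}\label{eq:gradient}
\|\nabla u\|^2\le2n\,u^2\log(1/u).
\end{equation}
Equivalently, \(\psi=\sqrt{\log(1/u)}\) is \(\sqrt{n/2}\)-Lipschitz.

\step{Step 2: many good base points.}
Put \(\Omega=\{u>e^{-\ell}\}\) and \(w=(u-e^{-\ell})_+\in H_0^1(\Omega)\). Then \(|\Omega|\le e^\ell|A|\). From \(w^2\ge u^2-2e^{-\ell}u\) and~\eqref{eq:energy}, we get \(\|w\|_2^2\ge\frac12\|u\|_2^2\). Thus \(\frac1{2n}\|\nabla w\|_2^2\le2\ell\|w\|_2^2\) by~\eqref{eq:gradient}.

Consider Brownian motion with generator \(\Delta/(2n)\), and let \(P_t^\Omega\) be its semigroup killed on leaving \(\Omega\). Let \(p(z)\) be the probability that the motion started at \(z\) stays in \(\Omega\) until time \(2\kappa^2\). The spectral theorem and Jensen's inequality give
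\[
\int_\Omega p\ge\ip{w}{P^\Omega_{2\kappa^2}w}\ge e^{-4\kappa^2\ell}\|w\|_2^2\ge2e^{-5\kappa^2\ell}|A|.
\]
Hence \(\Omega'=\{p\ge e^{-6\kappa^2\ell}\}\) satisfies \(|\Omega'|\ge e^{-5\kappa^2\ell}|A|\ge e^{-L}|A|\).

Fix \(z\in\Omega'\) and \(0\le r\le\sqrt2\kappa\), and let \(X\) be a standard Gaussian vector in \(\E^n\). The quantity \(\psi(z+rX/\sqrt n)\) is a \(\kappa\)-Lipschitz function of \(X\). It is at most \(\sqrt\ell\) with probability at least \(e^{-6\kappa^2\ell}\), by considering the motion at time \(r^2\). Gaussian concentration first shows that its mean is at most \(5\kappa^2\sqrt\ell\), and then that it is at most \(C\kappa^2\sqrt\ell\) with probability at least \(1-1/(20k)\). Replacing \(X/\sqrt n\) by \(X/\|X\|\) changes it by at most \(\kappa\bigl|\|X\|-\sqrt n\bigr|\), which is at most \(C\kappa\sqrt\ell\) with probability at least \(1-1/(20k)\). For large \(C_0\), a uniform \(U\in O(n)\) therefore satisfies
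\begin{equation}\label{eq:base}
\Pr\bigl(u(z+Us_i)<e^{-L}\bigr)\le\frac1{10k}\qquad(z\in\Omega',\ 1\le i\le k).
\end{equation}

\step{Step 3: from Gaussians to unit spheres.}
The set \(\{u\ge e^{-L}\}\) has measure at most \(e^L|A|\). We claim that its subset
\[
B=\{u\ge e^{-L}\}\cap\{\sigma_1*\one_A<e^{-80L}\}
\]
has measure at most \(e^{-2L}|A|\). Suppose not. Then \(\ip{\one_B}{\gamma*\one_A}\ge e^{-3L}|A|\). The measure \(\gamma\) is a mixture of the \(\sigma_r\), in which the radii with \(|r^2-1|>1/10\) have total weight at most \(e^{-4L}\). So for some \(|\tau|\le1/10\),
\[
I(\tau):=\ip{\one_B}{\sigma_{\sqrt{1-\tau}}*\one_A}\ge e^{-4L}|A|.
\]
For \(y\in\E^n\), define \(a_y(v)=\one_A(y+v/\sqrt2)\) and \(b_y(v)=\one_B(y+v/\sqrt2)\) on \(S^{n-1}\), with means \(\alpha_y\) and \(\beta_y\). Then \(I(\tau)=\int\ip{b_y}{R_\tau a_y}\,dy\), and the same formula holds for \(I(0)\). Apply~\eqref{eq:hyper} with \(p=4\) in degrees up to \(6L\), and~\eqref{eq:eigen} in higher degrees. This gives
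\[
\ip{b_y}{R_\tau a_y}\le\sqrt{\alpha_y\beta_y}\,\bigl(e^{12L}(\alpha_y\beta_y)^{1/4}+e^{-6L}\bigr).
\]
Since \(\int\sqrt{\alpha_y\beta_y}\,dy\le\sqrt{|A||B|}\le e^{L/2}|A|\), the points with \(\alpha_y\beta_y<e^{-72L}\) contribute at most \(\frac12e^{-4L}|A|\) to \(I(\tau)\). The remaining points thus form a set of measure at least \(\frac12e^{-4L}|A|\). At each of them, Lemma~\ref{lem:KR} gives \(\ip{b_y}{R_0a_y}\ge\frac12e^{-72L}\). Hence \(I(0)\ge e^{-77L}|A|\). But the definition of \(B\) gives \(I(0)\le e^{-80L}|B|\le e^{-79L}|A|\). This proves the claim.

\step{Step 4: the orthonormal system.}
We apply Lemma~\ref{lem:KR} repeatedly with parameter \(100L\), always in dimension at least \(n-2k\ge n/2\). As \(n/(kL)\) is large, \(k\) applications decrease a density by a total factor of at most \(e^{L}\).

For a linear subspace \(V\), let \(F_V(y)\) be the density of \(A\) on the unit sphere of \(y+V\) centered at \(y\). If \(\sigma_1*\one_A(y)\ge e^{-80L}\) and \(V\) is uniform of codimension \(k\), then taking \(k\) successive random hyperplane sections shows that
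\[
\Pr\bigl(F_V(y)<e^{-81L}\bigr)\le ke^{-100L}.
\]
Choose \(z\in\Omega'\) and \(U\in O(n)\) uniformly and independently. Put \(y_i=z+Us_i\) and \(V=(U\R^k)^\perp\). Given \(U\), the point \(y_i\) has density at most \(1/|\Omega'|\). By Step~3 and Fubini's theorem,
\[
\Pr\bigl(u(y_i)\ge e^{-L},\ F_V(y_i)<e^{-81L}\bigr)\le\frac{|B|+ke^{-100L}e^L|A|}{|\Omega'|}\le\frac1{10k}.
\]
In view of~\eqref{eq:base}, we can fix \(z\) and \(U\) so that each set \(A_i=\{v\in V:\|v\|=1,\ y_i+v\in A\}\) has density at least \(e^{-81L}\).

Now choose \(v_i\in A_i\) successively, passing to \(v_i^\perp\) after each choice. At each stage, avoid the exceptional sets that Lemma~\ref{lem:KR} associates with \(A_{i+1},\dots,A_k\) on the current sphere. All remaining densities then stay at least \(e^{-82L}\), while the exceptional sets have total measure at most \(ke^{-100L}\). So every choice is possible. The points \(y_i+v_i\) lie in \(A\), and their squared distances are \(\|s_i-s_j\|^2+2=\|t_i-t_j\|^2\).
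\end{proof}

\subsection{Proof of Theorem~\ref{thm:regular}}

The last step above loses a logarithm because the chosen vectors may use up certain directions too quickly. For the regular simplex we avoid this by sampling from a nearly isotropic distribution.

Let \(c_0>0\) be a sufficiently small absolute constant, let \(n\) be large, and put \(\varepsilon=n^{-c_0}\) and \(\Lambda=\lceil\varepsilon^{-3}\rceil\). We write \(X\lesssim Y\) if \(X\le n^{Cc_0}Y\). In this subsection, the constants \(C\) do not depend on \(c_0\).

Extend each harmonic \(f_j\) on \(S^{m-1}\) to a homogeneous harmonic polynomial. If \(\varphi\) is such a polynomial of degree \(j\) and \(g\) is a homogeneous polynomial of degree \(j-1\), then the divergence theorem gives
\begin{equation}\label{eq:parts}
\ip{\partial_a\varphi}{g}=(m+2j-2)\ip{\varphi}{x_ag}.
\end{equation}
Thus \(\|\nabla^2f_j\|_2^2=j(j-1)(m+2j-2)(m+2j-4)\|f_j\|_2^2\). Here and below, matrices carry the Frobenius norm and inner product unless indicated otherwise. Define the traceless matrix
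\[
M(f)=\int f(x)(mxx^{\mathsf T}-I)\,dx=\frac{\nabla^2f_2}{m+2},\qquad\text{so that}\quad\|f_2\|_2\le\|M(f)\|\le\sqrt2\,\|f_2\|_2 .
\]
For a unit vector \(v\), let \([Q]_v\) be the traceless part of the compression of a symmetric matrix \(Q\) to \(v^\perp\). Then \(\|[Q]_v\|\le\|Q\|\) and \(\|[Q]_v\|_{\mathrm{op}}\le2\|Q\|_{\mathrm{op}}\). The next lemma describes how the mean and \(M\) change on passing to a section.

\begin{lemma}\label{lem:section}
Let \(\varepsilon n\le m\le n\) and \(|\tau|\le n^{-3/8}\). Let \(f:S^{m-1}\to[0,e^\Lambda]\) be Borel with \(f_0\le2\), and let \(v\in S^{m-1}\) be random with density at most \(2e^\Lambda\). Put \(f^v(y)=f(\tau v+\sqrt{1-\tau^2}\,y)\) on the unit sphere of \(v^\perp\). Then, almost surely,
\[
(f^v)_0=f_0+D(v),\qquad M(f^v)=(1-\tau^2)\frac{m+2}{m+1}\bigl[M(f)+H(v)\bigr]_v,
\]
where \(\Ex D^2+\Ex\|H\|^2\lesssim n^{-3/4}\). If \(\tau=0\), then \(\Ex D^2+\Ex\|H\|^2\lesssim n^{-2}\) and
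\begin{equation}\label{eq:leading}
\Ex\Bigl|D(v)+\frac{f_2(v)}{m-1}\Bigr|+\Ex\Bigl\|H(v)+\frac{\nabla^2f_4(v)}{(m+2)(m+3)}\Bigr\|\lesssim n^{-2}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:section}]
Separation of variables~\cite{DX} gives
\[
f_j(\tau v+\sqrt{1-\tau^2}\,y)=\sum_{i=0}^j(1-\tau^2)^{i/2}P^{m+2i}_{j-i}(\tau)\,q_i(y),
\]
where \(q_i\) is a homogeneous harmonic polynomial of degree \(i\) on \(v^\perp\), independent of \(\tau\). Comparing second-order terms at \(v\) shows that \(\nabla^2q_2=[\nabla^2f_j(v)]_v\). For polynomial \(f\), the two identities therefore hold with
\[
D=\sum_{j\ge1}P_j^m(\tau)f_j,\qquad H=\sum_{j\ge3}P_{j-2}^{m+4}(\tau)\frac{\nabla^2f_j}{m+2}.
\]
They extend to general \(f\) by \(L^2\)-continuity, using the summability proved next.

We have \(\|\nabla^2f_j\|_2/(m+2)\le j^2\|f_j\|_2\), and \(\|f_j\|_2\le C\min\{\Lambda^{j/2},e^{\Lambda/2}\}\) by~\eqref{eq:hyper} and Parseval's identity. For a vector of harmonics of degree at most \(j\), passing from the uniform measure to the law of \(v\) multiplies the \(L^2\)-norm by at most \(C\min\{(2\Lambda)^{j/2},e^{\Lambda/2}\}\). The first of these bounds follows from H\"older's inequality and~\eqref{eq:hyper}, applied to each entry with \(p=2\Lambda\). Hence \(f_j(v)\) and \(\nabla^2f_j(v)/(m+2)\) have root mean square at most \(Cj^2\min\{(2\Lambda)^j,e^\Lambda\}\).

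Put \(\theta=|\tau|+C\sqrt{\Lambda/m}\), so that \(\Lambda\theta=o(1)\). In either dimension \(m\) or \(m+4\), we have \(|P_i(\tau)|\le\theta^i\) for \(i\le\Lambda\) by~\eqref{eq:eigen}. Also \(1-|Z|^2=(1-\tau^2)(1-\omega^2)\), so \(\Ex(1-|Z|)^{-6}\le C\). By Cauchy--Schwarz,
\[
\sum_{i>\Lambda}(i+2)^2|P_i(\tau)|\le C\Lambda^2\,\Ex\frac{|Z|^\Lambda}{(1-|Z|)^3}\le C\Lambda^2\theta^\Lambda .
\]
It follows that, for \(1\le s\le4\), the terms of either series whose factor \(P_i\) has \(i\ge s\) have total root mean square \(\lesssim\theta^s\). The case \(s=1\) is the general estimate. If \(\tau=0\), then \(\theta\lesssim n^{-1/2}\) and the odd factors vanish, so \(s=2\) and \(s=4\) give the other two estimates.
\end{proof}

\begin{lemma}\label{lem:regular}
For large \(n\), every Borel set \(A\) of density at least \(n^{-2}\) on a sphere of radius \(\sqrt2\) in \(\E^n\) contains a regular simplex of edge length \(\sqrt2\) with at least \(n-C\varepsilon n\) vertices.
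\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
We identify each sphere that arises with a unit sphere \(S^{m-1}\) by a similarity.

\step{Step 1: a sphere on which \(A\) favors no direction.}
By averaging, \(A\) has density at least \(n^{-2}\) on some hyperplane section of squared radius \(1+n^{-3/4}\). Start with this section. Whenever the current sphere has a section \(\{\ip{x}{v}=\tau\}\) with \(|\tau|\le(\log n)/\sqrt n\) on which the density is larger by a factor of at least \(1+\varepsilon^2\), pass to it. This happens \(O(\varepsilon^{-2}\log n)\) times. The final sphere thus has \(m\ge n-\varepsilon n\), and its radius \(r\) satisfies \(1\le r^2\le1+n^{-3/4}\).

Let \(g\le n^2\) be the indicator of \(A\) on this sphere, normalized to have mean \(1\). Fix a unit vector \(v\), and let \(\tau=\ip{x}{v}\) for uniform \(x\). We have \(R_\tau g(v)\le1+\varepsilon^2\) unless \(|\tau|>(\log n)/\sqrt n\), an event of probability at most \(n^{-10}\). Since \(\Ex R_\tau g(v)=1\), it follows that \(\Ex|R_\tau g(v)-1|\le3\varepsilon^2\). Therefore
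\[
|v^{\mathsf T}M(g)v|=\bigl|\Ex\,m\tau^2(R_\tau g(v)-1)\bigr|\le3\varepsilon^2\log^2n+n^{-7}\le\varepsilon/8 .
\]
Also \(\|M(g)\|\le C\log n\), by~\eqref{eq:hyper} with \(p=\log n\).

Apply Lemma~\ref{lem:section} to \(g\), with \(\tau=\sqrt{1-r^{-2}}\) and uniform \(v\), and fix an outcome with \(|D|+\|H\|\le n^{-1/4}\). The resulting section has radius exactly \(1\) in \(\E^n\); we again call it \(S^{m-1}\). Normalizing \(g^v\), we obtain a probability density \(\varphi\le2n^2\) on it that vanishes outside \(A\) and satisfies
\[
\|M(\varphi)\|_{\mathrm{op}}\le\varepsilon/2,\qquad\|M(\varphi)\|\le C\log n .
\]

\step{Step 2: an isotropic correction.}
The traceless matrix \(Q=(1-\varepsilon)M(\varphi)/\varepsilon\) has \(\|Q\|_{\mathrm{op}}\le1/2\) and \(\|Q\|^2\le\Lambda/2\). Let \(X\) be a centered Gaussian vector with covariance \(I-Q\), and let \(\varrho\) be the density of \(X/\|X\|\). In an eigenbasis of \(Q\), the matrix \(M(\varrho)\) is diagonal. The sum \(\sum_{b\ne a}X_b^2\) is independent of \(X_a\), has mean \(m+O(1)\) and variance \(O(m)\), and dominates \(\frac12\chi^2_{m-1}\). A second-order expansion of the reciprocal gives \(\Ex[mX_a^2/\|X\|^2]=1-Q_{aa}+O(1/m)\). Hence
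\[
\|M(\varrho)+Q\|=O(m^{-1/2}).
\]
The function \(\varrho\) is the conditional expectation, given the direction, of the density of \(X\) relative to the standard Gaussian measure. Thus \(\|\varrho\|_2^2\le\det(I-Q^2)^{-1/2}\le e^{\Lambda/2}\), and \(\varrho\) has mass at most \(e^{-\Lambda/2}\) on \(\{\varrho>e^\Lambda\}\). Set
\[
h=\varepsilon\varrho\,\one_{\varrho\le e^\Lambda},\qquad f=(1-\varepsilon)\varphi+h,\qquad
\Psi=\Lambda^2\|M(f)\|^2+(f_0-1)^2+(h_0-\varepsilon)^2 .
\]
Then \(0\le h\le f\le e^\Lambda\), we have \(f=h\) outside \(A\), and \(\Psi\lesssim n^{-1}\).

\step{Step 3: a random greedy process.}
Sample \(v\) with density \(f/f_0\), restrict \(f\) and \(h\) to the unit sphere of \(v^\perp\), and repeat. Stop when \(\Psi>\varepsilon^2\) or when the dimension \(m\) reaches \(\lceil\varepsilon n\rceil\). We claim that, conditionally on any state before stopping, the next value \(\Psi'\) satisfies
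\begin{equation}\label{eq:drift}
\Ex\Psi'\le(1+C/m)\Psi+n^{Cc_0-2}.
\end{equation}

Write \(M=M(f)\) and \(q(x)=x^{\mathsf T}Mx\). Then \(\|M\|\le1\), \(f_2=\frac{m+2}2q\) and \(\|q\|_2^2\le2\|M\|^2/m^2\). The function \(\ip{M}{\nabla^2f_4}\) is a harmonic of degree \(2\), so two applications of~\eqref{eq:parts} give
\[
\Ex\ip{M}{\nabla^2f_4(v)}=\frac{(m+2)(m+4)(m+6)}{2f_0}\ip{f_4}{q^2}.
\]
The polynomial \(q^2\) has components only in degrees \(0\), \(2\) and \(4\). The key point is that \(\ip{f}{q^2}\ge0\), which together with~\eqref{eq:hyper} yields
\[
\ip{f_4}{q^2}\ge-f_0\|q\|_2^2-\|f_2\|_2\|q\|_4^2\ge-C\|M\|^2/m^2 .
\]
By~\eqref{eq:leading}, we get \(\Ex\ip{M}{H(v)}\le C\|M\|^2/m+n^{Cc_0-2}\). Lemma~\ref{lem:section} now gives
\[
\Ex\|M(f^v)\|^2\le\Bigl(\frac{m+2}{m+1}\Bigr)^2\Ex\|M+H(v)\|^2\le(1+C/m)\|M\|^2+n^{Cc_0-2}.
\]
Next apply Lemma~\ref{lem:section} to \(h\), with the same random vector \(v\). The increment \(D\) of \(h_0\) satisfies \(\Ex D^2\lesssim n^{-2}\). Since \(\|h_2\|_2\le C\Lambda\), it also satisfies
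\[
|\Ex D|\le\frac{|\ip{f_2}{h_2}|}{(m-1)f_0}+n^{Cc_0-2}\le\frac{C\Lambda\|M\|}m+n^{Cc_0-2}.
\]
So the expected increase of \((h_0-\varepsilon)^2\) is at most \(C\Psi/m+n^{Cc_0-2}\). The same argument applies to \((f_0-1)^2\). This proves~\eqref{eq:drift}.

Keep \(\Psi\) constant after stopping. As \(\prod_{\varepsilon n\le m\le n}(1+C/m)\lesssim1\), its final value has expectation \(\lesssim n^{-1}\). For small \(c_0\), Markov's inequality shows that with probability \(1-o(1)\) the process reaches dimension \(\lceil\varepsilon n\rceil\). Each sampled vector lies outside \(A\) with conditional probability at most \(h_0/f_0\le4\varepsilon\). With probability at least \(1/2\), at most \(8\varepsilon n\) of them do so. Some outcome therefore gives \(n-C\varepsilon n\) orthonormal vectors in \(A\), on a sphere of radius \(1\). They form the required simplex.
\end{proof}

To finish the proof of Theorem~\ref{thm:regular}, we may assume that \(k\) is large, by Theorem~\ref{thm:main}, and that \(\Delta_k\) has edge length \(\sqrt2\). Choose an even \(n=k+O(k^{1-c_0})\), with \(n\ge k+7\), for which Lemma~\ref{lem:regular} provides at least \(k\) vertices. If \(\E^n\) contained no finite witness, Lemma~\ref{lem:transfer} would give a Borel set \(A\) that contains no copy of \(\Delta_k\) and satisfies~\eqref{eq:pairs} with \(d=\sqrt2\). Then \(A\) has density greater than \(k^{-2}\ge n^{-2}\) on some sphere of radius \(\sqrt2\), contradicting Lemma~\ref{lem:regular}.\qed

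\section{Concluding remarks}
We record one extension of the argument and one limitation.

\begin{itemize}
\item \textbf{Asymmetric form.} Let \(S\) and \(T\) be nondegenerate simplices, each with between \(2\) and \(k\) vertices. Let \(\lambda\) be the minimum of \(\lambda(S)\) and the shortest edge length of \(T\), and put \(\kappa=\diam(S)/\lambda\). Then a finite \(W\canarrow(S;T)\) exists in the dimension given by Theorem~\ref{thm:main}. Indeed, the proof of Lemma~\ref{lem:transfer} treats the two relations in~\eqref{eq:relations} separately, and the proof of Lemma~\ref{lem:density} uses only that \(S\) can be contracted by \(\lambda\le d\).

\item \textbf{The logarithmic factor.} The order \(k\log k\) in Lemma~\ref{lem:density} is sharp. Let \(k=3p\) be large, and take the simplex with vertices \(2ae_0+e_{a,i}\), where \(a\in\{-1,0,1\}\), \(1\le i\le p\), and the vectors \(e_0,e_{a,i}\) are orthonormal. It has \(\kappa=3\). Let \(A=\{x:R^2-1\le\|x\|^2\le R^2\}\) with \(R=\sqrt p/2\). In a copy inside \(A\), the mean squared norms \(m_a\) of the three groups would satisfy
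\[
2\ge m_1+m_{-1}-2m_0\ge8-2(R+1)\sqrt{6/p},
\]
which is false. On the other hand, at least half of \(A\) has \(\|x\|^2\ge R^2-\frac12\). From such a point, a step \(v\) of length \(\sqrt2\) stays in \(A\) whenever \(-\frac54\le\ip{x}{v}\le-1\). For \(n\ge k\), this has probability at least \(e^{-Cn/k}\). So~\eqref{eq:pairs} holds for \(k\le n\le ck\log k\).
\end{itemize}

The second remark does not give a lower bound on \(n_0(T)\). We conjecture that \(n_0(T)=(1+o(1))k\) whenever \(\kappa(T)\) is bounded, but we have proved this only for regular simplices. The example shows that a general proof must extract more than~\eqref{eq:pairs} from the absence of rainbow copies. We also do not know the correct dependence on \(\kappa\). Finally, our witnesses come from compactness, so their minimum size remains open.

\end{document}
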